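# A short proof of the Fefferman–Israel–Luli theorem on fitting a Sobolev function to data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Israel and Luli showed that for $p>n$ one can compute a nearly optimal $L^{m,p}(\mathbb R^n)$ or $W^{m,p}(\mathbb R^n)$ interpolant of $N$ data, and a sparse formula for the trace norm, in $O(N\log N)$ operations. We give a short proof of their theorem. It repeats one coarsening step a bounded number of times. The step is governed by a numerical test on polynomials, and its progress is measured by an integer that the algorithm never computes.

## 1. Introduction

Fix integers $m,n\ge1$ and $n<p<\infty$. Let $X$ be either $W^{m,p}(\mathbb R^n)$ or $L^{m,p}(\mathbb R^n)$, the latter with seminorm $\|\nabla^mF\|_p$. Let $E\subset\mathbb R^n$ have $N\ge2$ points. For $f\in\mathbb R^E$ put
$$\|f\|_{X(E)}=\inf\{\|F\|_X:\ F=f\text{ on }E\}.$$
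The constants in $C$, $O(\cdot)$, $\lesssim$ and $\approx$ depend only on $m,n,p$.

A functional $f\mapsto\sum c_xf(x)$ is *written out* if it is given as a list of pairs $(x,c_x)$. The *size* of a list $\Omega$ of such functionals is the total number of pairs. A *short combination* of $\Omega$ is a linear combination of $O(1)$ members of $\Omega$, given by coefficients and pointers.

We use the exact-arithmetic model of [FIL2]. A memory cell holds a real number. Arithmetic, comparison, $\exp$, $\log$ and integer part have unit cost. So does finding the smallest dyadic interval containing two given dyadic subintervals of $[0,\infty)$.

**Theorem (Fefferman–Israel–Luli [FIL2]).** *There is a linear map $T:\mathbb R^E\to X$ with $Tf=f$ on $E$ and $\|Tf\|_X\lesssim\|f\|_{X(E)}$, such that the following can be computed with $O(N\log N)$ work and $O(N)$ storage:*

1. *a list $\Omega$ of written-out functionals, of size $O(N)$;*
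2. *$O(N)$ short combinations $\xi_l$ of $\Omega$ with $\sum_l|\xi_l(f)|^p\approx\|f\|_{X(E)}^p$ for all $f$;*
3. *a data structure which, given $x\in\mathbb R^n$, returns the functionals $f\mapsto\partial^\alpha Tf(x)$, $|\alpha|<m$, as short combinations of $\Omega$, with $O(\log N)$ work.*

This is the Main Theorem of [FIL2]. There the members of $\Omega$ are called assists, and short combinations are said to have assisted bounded depth. Given $f$, one evaluates $\Omega$ in $O(N)$ operations and obtains both an interpolant and the order of magnitude of the trace norm.

**Earlier work.** Fefferman and Klartag [FK] proved the analogue for $C^m$. Bounded linear Sobolev extension operators are due to Shvartsman [S1] for $m=1$, to Israel [I] and Shvartsman [S2] for $m=n=2$, and to Fefferman, Israel and Luli [FIL1] in general. The proof in [FIL1] gives assisted bounded depth but no algorithm. Drake [D] extended the existence theory to the spaces $L^{m,p}+L^p(d\mu)$. The only proof of the Theorem that I know is in the three papers [FIL2]. They total about 290 pages, including a finite-precision analysis that is not treated here.

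**What is new.** The statement is that of [FIL2]; the proof is new in three respects.

- The proof in [FIL2] computes approximations to convex sets of jets and fits bases to them, in order to certify that cubes are "tagged" with labels. We do none of this. One glued operator is tested on polynomials, and wherever it passes it yields a solution of the extension problem (§5.3). The test uses only sums of nonnegative numbers.
- The ordered labels and the lemmas on changing bases are replaced by two short lemmas and a counting function, the *rank* (§3).
- Clusters, halos and paths to keystone cubes are replaced by the rule "use the first anchor nearby" and one application of the maximal theorem (§5.1).

From [FK, FIL1, FIL2] I keep the use of successively coarser Calderón–Zygmund partitions, of polynomials fitted on a few cubes, and of testing functionals. Lemma 1 is a form of a subroutine of [FIL2] and is proved here. Testing on polynomials is in the spirit of the $T(P)$ theorem of Prats and Tolsa [PT]. Lemma 2 is an approximate Buchberger–Möller algorithm [MB]. Translation- and dilation-invariant spaces of polynomials were used for the $C^m$ problem in [CFIK]. Maximal functions with exponent $q\in(n,p)$ are used in this way by Shvartsman [S1, S3].

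We cite without proof only Morrey's inequality, the Hardy–Littlewood maximal theorem, and two standard results of computational geometry, stated in §2.3.

## 2. Preliminaries

### 2.1. Norms

Distances in $\mathbb R^n$ are $\ell^\infty$ distances, and $|z|_p$ is the $\ell^p$ norm of a finite list $z$. Cubes are half-open and axis-parallel. A cube $B$ has center $x_B$, side $\delta_B$ and concentric dilates $\lambda B$. We write $B^*=\frac98B$ and $B^{**}=\frac54B$. A map defined on $\mathbb R^E$ is applied to a function by first restricting the function to $E$.

Let $\mathcal P$ be the space of polynomials of degree $<m$ and $D$ its dimension. Let $J_yF\in\mathcal P$ be the Taylor polynomial of $F$ at $y$. Put $s=m-n/p$, $\gamma=1-n/p>0$, and
$$\|F\|_B^p=\sum_{|\alpha|\le m}\delta_B^{(|\alpha|-m)p}\int_B|\partial^\alpha F|^p .$$
The *$(y,\delta)$-basis* of $\mathcal P$ is $\{\delta^{s-|\alpha|}(x-y)^\alpha\}_{|\alpha|<m}$. For $y\in100B$, the norm $\|P\|_B$ is comparable to the norm of the coordinate vector of $P$ in the $(y,\delta_B)$-basis. For $y=x_B$ we call this vector $[P]_B$. Since $s-|\alpha|\ge\gamma$,
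$$\|P\|_B\lesssim(\delta_{B'}/\delta_B)^\gamma\,\|P\|_{B'}\qquad(P\in\mathcal P,\ B'\subset100B).\tag{1}$$
Morrey's inequality gives
$$\|J_yF\|_B\lesssim\|F\|_B,\qquad\|F-J_yF\|_B\lesssim\|\nabla^mF\|_{L^p(B)}\qquad(y\in B).\tag{2}$$

For $F\in L^{m,p}(\mathbb R^n)$ let $g=(\mathsf M|\nabla^mF|^q)^{1/q}$, where $q=(n+p)/2$ and $\mathsf M$ is the uncentered maximal operator over cubes. Then
$$\|g\|_p\lesssim\|\nabla^mF\|_p,\qquad\|F-J_yF\|_B\lesssim\|g\|_{L^p(B)}\qquad(y\in100B).\tag{3}$$
The first bound is the maximal theorem. For the second, Morrey's inequality with exponent $q$ on $100B$ gives $|\nabla^k(F-J_yF)|\lesssim\delta_B^{m-k}\inf_Bg$ on $B$ for $k<m$. Also $|\nabla^mF|\le g$ almost everywhere.

All cutoff functions are rescalings of fixed $C^m$ tensor-product splines with values in $[0,1]$. Their derivatives at a point cost $O(1)$ operations.

### 2.2. Linear algebra

**Lemma 1.** *Given an $\ell\times d$ matrix $M$ with $d\le D$, one can compute with $O(\ell)$ work a $d\times\ell$ matrix $L$ such that*
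$$|z-MLz|_p\le2^d\min_u|z-Mu|_p\qquad(z\in\mathbb R^\ell).$$

*Proof.* For $0\ne b\in\mathbb R^\ell$ let $b^*(z)=|b|_p^{-p}\sum_k|b_k|^{p-1}\operatorname{sgn}(b_k)z_k$, and let $0^*=0$. The map $z\mapsto z-b^*(z)b$ kills $b$, and it has norm at most 2 by Hölder's inequality.

Let $a_i=Mu_i$, where $u_1,\dots,u_d$ is the standard basis. Starting from $L_0=0$, and writing $G_i=I-ML_i$, put
$$b_i=G_{i-1}a_i,\qquad L_iz=L_{i-1}z+b_i^*(G_{i-1}z)\,(u_i-L_{i-1}a_i).$$
Then $G_iz=G_{i-1}z-b_i^*(G_{i-1}z)b_i$. So $G_d$ has norm at most $2^d$ and kills the range of $M$. Take $L=L_d$. Each step costs $O(\ell)$, because $b_i^*G_{i-1}=b_i^*-(b_i^*M)L_{i-1}$. ∎

We use two operations on a list $\Omega$ of written-out functionals. Zero functionals are always discarded.

**(W) Writing out.** A linear combination of $\ell=O(N)$ short combinations of $\Omega$ can be written out with size at most that of $\Omega$. Collect the coefficient of each member of $\Omega$ by sorting, and then expand each member once. The work is $O((\ell+\operatorname{size}\Omega)\log N)$.

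**(S) Subtracting a polynomial.** With each written-out functional we store its values on the monomials. A short combination $\xi$ can then be evaluated on a polynomial with $O(1)$ work. If the coefficient functionals of $R:\mathbb R^E\to\mathcal P$ belong to $\Omega$, then $f\mapsto\xi(f-Rf)$ is again a short combination.

### 2.3. Geometric tools

Each of the following takes $O(N)$ inputs and uses $O(N\log N)$ work and $O(N)$ storage.

**Near neighbors [AMNSW].** A finite set in $\mathbb R^{n+1}$ can be preprocessed so that its distance from any query point is found, within a factor 2, with $O(\log N)$ work.

**Representative pairs [CK].** For a finite $Z\subset\mathbb R^n$ one can list $O(N)$ pairs $(a,b)\in Z^2$ such that, for any distinct $x,y\in Z$, some listed pair satisfies $|a-x|+|b-y|\le|x-y|/10$.

**Range queries.** Suppose we are given weighted dyadic cubes in $[0,\infty)^n$, called *items*. We can preprocess them so that the total or least weight of the items inside any dyadic cube is found with $O(\log N)$ work.

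To do this, sort the items in the depth-first order of the dyadic tree. A comparison costs $O(1)$, since the model provides smallest common ancestors. The items inside a dyadic cube form a consecutive block, which is found by binary search. A balanced binary tree of partial sums and minima then answers the query.

We translate $E$ into $[100,\infty)^n$. All items used below then lie in $[0,\infty)^n$.

## 3. The rank of a cube

Nothing in this section is computed.

Let $\mathcal V$ be the family of subspaces of $\mathcal P$, including $\{0\}$, that are spanned by a set of monomials closed under taking divisors. These spaces are invariant under translations and dilations. Put $\nu=\#\mathcal V\le2^D$.

A linear map $\pi:\mathbb R^E\to V$ *recovers $V$ on the cube $B$ with bound $A$* if $\pi f$ depends only on $f|_{E\cap B}$ and
$$\pi v=v\quad(v\in V),\qquad\|\pi F\|_B\le A\|F\|_B\quad(F\in W^{m,p}(B)).$$

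**Lemma 2.** *For each $\eta\in(0,1)$ there is $A=A(m,n,p,\eta)$ such that every cube $B$ has a space $V(B)\in\mathcal V$ with these properties:*

*(a) $V(B)$ can be recovered on $B$ with bound $A$.*

*(b) Every $P\in\mathcal P$ equals $v+F$ on $E\cap B$, for some $v\in V(B)$ and some $F$ with $\|F\|_B\le\eta\|P\|_B$.*

*Proof.* We may assume that $B$ is the unit cube centered at $0$. Consider the seminorm
$$\rho(f)=\inf\{\|F\|_B:\ F=f\text{ on }E\cap B\}.$$
It satisfies $\rho(x^\alpha)\le C$ and $\rho(x_if)\le C\rho(f)$. Distances in this proof are measured by $\rho$.

Order the monomials of $\mathcal P$ by degree, and then lexicographically. Given a threshold, run through them in order. Keep a monomial if its distance from the span of those already kept exceeds the threshold.

Do this for the thresholds $\varepsilon_0^{(D+2)^k}$, $0\le k\le2^D$, with $\varepsilon_0$ small. Two of them produce the same kept set. Let $V$ be its span, and let $\varepsilon$ be the larger of the two thresholds. Then the distance of a monomial from the span of the earlier kept ones is $>\varepsilon$ if it is kept, and $\le\varepsilon^{D+2}$ if it is not.

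Write $v\in V$ as $\sum c_jx^{\alpha_j}$, with the kept monomials in increasing order. Then
$$\varepsilon|c_j|\le\rho\Big(\sum_{i\le j}c_ix^{\alpha_i}\Big)\le\rho(v)+C\sum_{i>j}|c_i|.$$
By downward induction,
$$\max_j|c_j|\le C\varepsilon^{-D}\rho(v).\tag{4}$$
Extending the functionals $v\mapsto c_j$ by the Hahn–Banach theorem gives (a). Every monomial is within $\varepsilon^{D+2}$ of $V$, which gives (b) if $\varepsilon_0$ is small.

It remains to show that $V\in\mathcal V$. Suppose that $x^\alpha$ is not kept and $|\alpha|\le m-2$. Choose a combination $v$ of earlier kept monomials with $\rho(x^\alpha-v)\le2\varepsilon^{D+2}$. By (4), its coefficients are at most $C\varepsilon^{-D}$. Moreover $\rho(x_ix^\alpha-x_iv)\le C\varepsilon^{D+2}$.

Each monomial of $x_iv$ precedes $x_ix^\alpha$, so it is within $\varepsilon^{D+2}$ of the span of the kept monomials preceding $x_ix^\alpha$. Hence $x_ix^\alpha$ is within $C\varepsilon^2\le\varepsilon$ of that span, and it is not kept. ∎

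We fix $\eta$ so small that $C_0\eta\le\frac12$, where $C_0$ is the larger of the constants in (5) and (10) below. These constants come only from §2.1. This fixes $A$. We also fix a choice of $V(B)$ for each $B$.

**Lemma 3.** *Let $B_1\subset B_2\subset B$ be cubes. If $\pi$ recovers $V(B)$ on $B_1$ with bound $\Lambda$, then $\pi$ recovers $V(B)$ on $B_2$ with bound $C(A+\Lambda)$.*

*Proof.* Let $y=x_{B_1}$. For a cube $B'\supset B_1$, let $\tau(B')$ be the norm of $\pi$ as an operator on $(\mathcal P,\|\cdot\|_{B'})$. By (1) and (2),
$$\|\pi(F-J_yF)\|_{B'}\lesssim\|\pi(F-J_yF)\|_{B_1}\lesssim\Lambda\|\nabla^mF\|_{L^p(B_1)}.$$
Adding $\pi J_yF$ and using (2) again,
$$\|\pi F\|_{B'}\le C_0\,(\Lambda+\tau(B'))\,\|F\|_{B'}.\tag{5}$$
So it suffices to bound $\tau(B_2)$.

Let $\|P\|_B=1$, and write $P=v+F$ on $E\cap B$ as in Lemma 2(b). Applying the map of Lemma 2(a) to $P-F$ gives $\|v\|_B\le2A$. Since $\pi P=v+\pi F$, (5) yields $\tau(B)\le2A+\frac12(\Lambda+\tau(B))$. Thus $\tau(B)\le4A+\Lambda$. Also $\tau(B_1)\le\Lambda$.

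Now $\tau(B')$ is comparable to the largest absolute value of an entry of the matrix of $\pi|_{\mathcal P}$ in the $(y,\delta_{B'})$-basis. Each entry is a constant times a power of $\delta_{B'}$, so its absolute value is monotone in $\delta_{B'}$. Therefore $\tau(B_2)\lesssim\tau(B_1)+\tau(B)$. ∎

Define the **rank** $\operatorname{rk}(B)$ to be the number of $V\in\mathcal V$ that can be recovered with bound $A$ on at least one subcube of $B$. It is monotone under inclusion, and $0\le\operatorname{rk}(B)\le\nu$.

**Corollary 4.** *If $B_2\subset B$ and $\operatorname{rk}(B_2)\ge\operatorname{rk}(B)$, then $V(B)$ can be recovered on $B_2$ with bound $CA$.*

*Proof.* The two ranks count the same spaces, and $V(B)$ is one of them. So $V(B)$ is recovered with bound $A$ on some $B_1\subset B_2$. Apply Lemma 3. ∎

## 4. Partitions, solvers, and the proof of the Theorem

### 4.1. Partitions

We shall construct lists $\mathcal H_0,\mathcal H_1,\dots$, boundedly many, each of $O(N)$ dyadic cubes. A list *blocks* a dyadic cube $Q$ if $3Q$ contains one of its members. Call $Q$ *$j$-good* if $\delta_Q\le1$ and at least one of $\mathcal H_0,\dots,\mathcal H_j$ does not block it. Let $\mathcal Q_j$ be the family of maximal $j$-good cubes.

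Using representative pairs, find a power of two $\delta_0\le1$ smaller than all distances between distinct points of $E$. Let $\mathcal H_0$ consist of the dyadic cubes of side $\delta_0$ that meet $E$.

Call $Q,Q'\in\mathcal Q_j$ *neighbors*, written $Q\sim Q'$, if their closures meet. This includes the case $Q=Q'$.

**(P1)** *$\mathcal Q_j$ is a partition of $\mathbb R^n$ into cubes with sides in $[\delta_0/4,1]$, and it refines $\mathcal Q_{j+1}$.* Indeed, $\mathcal H_0$ blocks no cube of side $\delta_0/4$, and $j$-good cubes are $(j+1)$-good.

**(P2)** *The sides of neighbors differ by a factor at most 2.* Otherwise the parent $Q^+$ of the smaller cube $Q$ would satisfy $3Q^+\subset3Q'$, and would be $j$-good. It follows that the neighbors of $Q$ cover $2Q$, and that $Q^{**}$ meets $Q'^{**}$ only if $Q\sim Q'$. In particular the cubes $Q^{**}$ have bounded overlap.

**(P3)** *If $Q\in\mathcal Q_j$ and $\delta_Q<1$, then $7Q$ contains a member of each of $\mathcal H_0,\dots,\mathcal H_j$. In particular $7Q$ meets $E$.* Indeed, all these lists block $Q^+$, and $3Q^+\subset7Q$.

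**(P4)** *The cube of $\mathcal Q_j$ containing a given point $x$, and its neighbors, can be found with $O(\log N)$ work.* Let $d_i$ be the distance in $\mathbb R^{n+1}$ from $(x,0)$ to $\{(x_H,\delta_H):H\in\mathcal H_i\}$. A dyadic cube $Q\ni x$ is blocked by $\mathcal H_i$ if $\delta_Q\ge2d_i$, and is not if $\delta_Q<d_i/3$. So the required side is comparable to $\min(1,\max_{i\le j}d_i)$. Near-neighbor queries leave $O(1)$ candidates $Q$. We test each by range queries on the $O(1)$ maximal dyadic subcubes of $3Q$. The neighbors are found by locating $O(1)$ further points.

We never list all of $\mathcal Q_j$.

Let $\psi_Q$ be a cutoff equal to 1 on $Q$ and supported in the interior of $Q^*$. Put $\theta_Q=\psi_Q/\sum_{Q'\in\mathcal Q_j}\psi_{Q'}$. These functions form a partition of unity with $|\partial^\alpha\theta_Q|\lesssim\delta_Q^{-|\alpha|}$ for $|\alpha|\le m$. By (P4), their derivatives at a point cost $O(\log N)$.

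### 4.2. Solvers

A **solver** for $Q$ is a pair of linear maps $T_Q:\mathbb R^E\to C^m(\mathbb R^n)$ and $\Xi_Q:\mathbb R^E\to\mathbb R^{\ell_Q}$, depending only on $f|_{E\cap Q^{**}}$, such that
$$T_Qf=f\text{ on }E\cap Q^*,\qquad\|T_Qf\|_{Q^*}\lesssim|\Xi_Qf|_p,\qquad|\Xi_QF|_p\lesssim\|F\|_{Q^{**}}$$
for all $f\in\mathbb R^E$ and $F\in W^{m,p}(Q^{**})$.

Call $Q$ *occupied* if $Q^{**}$ meets $E$. Unoccupied cubes have the zero solver. By (P2) and (P4), $\mathcal Q_j$ has $O(N)$ occupied cubes and we can list them.

We say that $\mathcal Q_j$ is **solved** if each occupied $Q\in\mathcal Q_j$ has a solver and we hold, in total storage $O(N)$:

- a list $\Omega_Q$ of written-out functionals involving only points of $Q^{**}$;
- the entries of $\Xi_Q$, as short combinations of $\Omega_Q$;
- a procedure which, given $x\in Q^*$, returns the functionals $f\mapsto\partial^\alpha T_Qf(x)$, $|\alpha|<m$, as short combinations of $\Omega_Q$, with $O(\log N)$ work.

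The partition $\mathcal Q_0$ is easily solved. An occupied $Q\in\mathcal Q_0$ has $\delta_Q\le\delta_0/2$, since otherwise $\mathcal H_0$ would block it. So $Q^{**}$ contains exactly one point $x\in E$. Take the constant function $T_Qf=f(x)$ and $\Xi_Qf=\delta_Q^{-s}f(x)$, and let $\Omega_Q$ consist of evaluation at $x$.

### 4.3. The coarsening step

Say that $\mathcal Q_j$ **has level $k$** if every $Q\in\mathcal Q_j$ with $\delta_Q<1$ has a *witness*, that is, a cube $B$ with
$$x_B\in7Q,\qquad\delta_B\le\delta_Q/8,\qquad\operatorname{rk}(B)\ge k.$$
Every partition has level 0. If $\mathcal Q_j$ has level $k$, then so does the coarser partition $\mathcal Q_{j+1}$. Put $\kappa=2^{-10}$.

**Proposition 5 (one round).** *Let $\mathcal Q_j$ be solved and let $V\in\mathcal V$. With $O(N\log N)$ work and $O(N)$ storage, one can construct a list $\mathcal H_{j+1}$ of $O(N)$ dyadic cubes and solve $\mathcal Q_{j+1}$, so that:*

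*(i) Every $H\in\mathcal H_{j+1}$ contains some $Q\in\mathcal Q_j$ with $\delta_Q\le\kappa\delta_H$.*

*(ii) Suppose that $\mathcal Q_j$ has level $k$. If $S$ is a dyadic cube with $\delta_S<1$, $\operatorname{rk}(9S)\le k$ and $V(9S)=V$, then $7S$ contains no member of $\mathcal H_{j+1}$.*

The constants grow from round to round. This is harmless, because the number of rounds is bounded.

**Proof of the Theorem.** Apply Proposition 5 repeatedly, with $V$ running cyclically through $\mathcal V$. We claim that if $\mathcal Q_j$ has level $k$, then $\mathcal Q_{j+\nu+1}$ has level $k+1$.

Let $S\in\mathcal Q_{j+\nu}$ have $\delta_S<1$. By (P3), $7S$ contains a member of each of $\mathcal H_{j+1},\dots,\mathcal H_{j+\nu}$. One of these lists was made with $V=V(9S)$. So (ii) gives $\operatorname{rk}(9S)\ge k+1$.

Now let $Q\in\mathcal Q_{j+\nu+1}$ have $\delta_Q<1$. By (P3) and (i), $7Q$ contains some $S\in\mathcal Q_{j+\nu}$ with $\delta_S\le7\kappa\delta_Q$. Then $9S$ is a witness for $Q$ of rank at least $k+1$. This proves the claim.

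After $(\nu+1)^2$ rounds the level is $\nu+1$. No cube has that rank, so the partition consists of unit cubes. Put
$$Tf=\sum_Q\theta_QT_Qf,\qquad\Xi f=(\Xi_Qf)_Q,\qquad\Omega=\bigcup_Q\Omega_Q.$$
Then $Tf=f$ on $E$, and bounded overlap gives
$$\|f\|_{W^{m,p}(E)}\le\|Tf\|_{W^{m,p}}\lesssim|\Xi f|_p\lesssim\|f\|_{W^{m,p}(E)}.$$
Queries are answered by (P4) and the Leibniz rule. This proves the Theorem for $W^{m,p}$.

For $L^{m,p}$, first dilate so that $\operatorname{diam}E\le1$. Fix $y\in E$. If $F$ extends $f$, then a cutoff of $F-J_yF$ extends $f-J_yF$. So (2) gives
$$\inf_{P\in\mathcal P}\|f-P\|_{W^{m,p}(E)}\lesssim\|f\|_{L^{m,p}(E)}.$$
Lemma 1, applied to $\Xi|_{\mathcal P}$, gives a linear map $R=L\Xi$ into $\mathcal P$ with $|\Xi(f-Rf)|_p\lesssim\inf_P|\Xi(f-P)|_p$. Put $T'f=Rf+T(f-Rf)$. Then $T'f=f$ on $E$, and
$$\|f\|_{L^{m,p}(E)}\le\|T'f\|_{L^{m,p}}\lesssim|\Xi(f-Rf)|_p\lesssim\|f\|_{L^{m,p}(E)}.$$
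Write out the coefficients of $R$ by (W), add them to $\Omega$, and use (S). ∎

## 5. One round: construction and estimates

Write $\mathcal Q=\mathcal Q_j$. The letters $Q,Q',K$ denote members of $\mathcal Q$. The round uses three thresholds $\Lambda_1,\Lambda_2,\Lambda_3$. They are chosen in this order in §5.4 and depend only on $m,n,p,j$.

### 5.1. Anchors and gluing

For each occupied $K$, apply Lemma 1 to $\Xi_K|_V$. This gives $L_K:\mathbb R^{\ell_K}\to V$. Put $\pi_K=L_K\Xi_K$. Call $K$ an **anchor** if $\pi_Kv=v$ for all $v\in V$ and every row of the matrix of $z\mapsto[L_Kz]_K$ has $\ell^{p/(p-1)}$ norm at most $\Lambda_1$. For an anchor, $\pi_K$ recovers $V$ on $K^{**}$ with bound $C\Lambda_1$.

Let $I_K$ be the set of $\delta>0$ for which all entries of the matrix of $\pi_K|_{\mathcal P}$ in the $(x_K,\delta)$-basis have absolute value at most $\Lambda_2$. Each entry is a constant times a power of $\delta$. So $I_K$ is an interval, possibly empty.

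Number the anchors. For $Q\in\mathcal Q$, let $K(Q)$ be the first anchor whose center lies in $31Q$, if there is one. Since $x_Q\notin K$ when $K\ne Q$, we have
$$x_K\in31Q\ \Longrightarrow\ \delta_K\le31\delta_Q\ \text{ and }\ K^{**}\subset70Q.\tag{6}$$
Say that $Q$ *uses* $K$ if $K=K(Q)$ and $\delta_Q\in I_K$. In that case put $R_Q=\pi_K$. If $Q$ uses no anchor, put $R_Q=0$. In both cases $R_Qf$ depends only on $f|_{E\cap70Q}$, and
$$\|R_QP\|_Q\lesssim\|P\|_Q\qquad(P\in\mathcal P).\tag{7}$$

Define the glued operator and its local error lists by
$$Uf=\sum_Q\theta_Q\,\big(R_Qf+T_Q(f-R_Qf)\big),$$
$$\Gamma_Qf=\Big(\Xi_{Q'}(f-R_{Q'}f),\ [R_{Q'}f-R_Qf]_Q\Big)_{Q'\sim Q}.$$

**Lemma 6.** *The following hold, with constants independent of $\Lambda_3$.*

*(a) $Uf=f$ on $E$, and $\|Uf-R_Qf\|_Q\lesssim|\Gamma_Qf|_p$.*

*(b) $|\Gamma_QP|_p\lesssim\|P\|_Q$ for $P\in\mathcal P$.*

*(c) For $F\in L^{m,p}(\mathbb R^n)$,*
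$$\sum_Q\Big(\|R_Q(F-J_{x_Q}F)\|_Q^p+|\Gamma_Q(F-J_{x_Q}F)|_p^p\Big)\lesssim\|\nabla^mF\|_p^p.$$

*Proof.* (a) The first claim holds because $\theta_Q$ is supported in $Q^*$. For the second, apply the Leibniz rule to the identity
$$Uf-R_Qf=\sum_{Q'\sim Q}\theta_{Q'}\big(R_{Q'}f-R_Qf+T_{Q'}(f-R_{Q'}f)\big)\quad\text{on }Q.$$

(b) The solver bounds give, for any $G\in L^{m,p}(\mathbb R^n)$,
$$|\Gamma_QG|_p\lesssim\sum_{Q'\sim Q}\big(\|G\|_{Q'^{**}}+\|R_{Q'}G\|_{Q'}\big).\tag{8}$$
Combine this with (7).

(c) Suppose that $Q$ uses $K$, and let $y$ be the center of a neighbor of $Q$. Write $F-J_yF=(F-J_{x_K}F)+(J_{x_K}F-J_yF)$. Apply (1), the anchor bound and (2) to the first part. Apply (7) and (3) to the second. This gives
$$\|R_Q(F-J_yF)\|_Q\lesssim(\delta_K/\delta_Q)^\gamma\|\nabla^mF\|_{L^p(K^{**})}+\|g\|_{L^p(Q)}.$$
A given $K$ is used by $O(1)$ cubes of each side, and those sides are at least $\delta_K/31$. So the factors $(\delta_K/\delta_Q)^{\gamma p}$ have bounded sum for each $K$. By bounded overlap and (3), the $p$-th powers of the right side sum to $O(\|\nabla^mF\|_p^p)$.

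Finally, $\|F-J_{x_Q}F\|_{Q'^{**}}\lesssim\|g\|_{L^p(Q'^{**})}$ for $Q'\sim Q$, by (3). Now (c) follows from (8). ∎

### 5.2. The test

For a cube $B$ let
$$\|\Gamma_Q\|_B=\sup\{|\Gamma_QP|_p:\ P\in\mathcal P,\ \|P\|_B\le1\}.$$
For a dyadic cube $H$, write $Q\prec H$ if $Q\subset H$ and $\delta_Q\le\kappa\delta_H$. Put
$$w_\alpha(H)=\sum_{Q\prec H}\big|\Gamma_Q\big((x-x_Q)^\alpha\big)\big|_p^p,\qquad\mu(H)=\max_{|\alpha|<m}\delta_H^{(s-|\alpha|)p}\,w_\alpha(H).$$
Using the $(x_Q,\delta_H)$-basis for each $Q$, we see that
$$\mu(H)\approx\sum_{Q\prec H}\|\Gamma_Q\|_H^p.$$

Call $H$ **heavy** if $\mu(H)>\Lambda_3$. We take $\mathcal H_{j+1}$ to be a list of heavy cubes such that every heavy cube contains one of them. Such a list is computed in §6. A heavy $H$ has some $Q\prec H$, which proves (i).

### 5.3. The new solvers

Let $S\in\mathcal Q_{j+1}$ be occupied. Let $\mathcal Q(S)$ be the set of $Q\in\mathcal Q$ that meet $S^*$. Each such $Q$ lies in a neighbor of $S$ in $\mathcal Q_{j+1}$, so $\delta_Q\le2\delta_S$. We claim that
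$$\sum_{Q\in\mathcal Q(S)}\|\Gamma_Q\|_S^p\lesssim1.\tag{9}$$
There are $O(1)$ terms with $\delta_Q>\kappa\delta_S$, and each is $O(1)$ by Lemma 6(b). If there is any other term, then $S\notin\mathcal Q$ by (P2), so $\mathcal H_{j+1}$ does not block $S$. Then none of the $3^n$ dyadic cubes of side $\delta_S$ in $3S$ is heavy. Every remaining $Q$ satisfies $Q\prec H$ for one of these cubes $H$. This proves (9).

Let $Q_0\in\mathcal Q$ contain $x_S$, and put $y=x_{Q_0}$. Let $\chi$ be a cutoff equal to 1 on $S^*$ and supported in the interior of $S^{**}$. For $f\in\mathbb R^E$ and $P\in\mathcal P$, put $h=\chi\cdot(f-P)$ and
$$T(f,P)=P+Uh,\qquad\Xi(f,P)=\Big([P]_S,\ [R_{Q_0}h]_{Q_0},\ (\Gamma_Qh)_{Q\in\mathcal Q(S)}\Big).$$
These depend only on $P$ and $f|_{E\cap S^{**}}$, and $T(f,P)=f$ on $E\cap S^*$. By (1) and (2),
$$\|Uh\|_{S^*}\lesssim\|\nabla^mUh\|_{L^p(S^*)}+\|J_yUh\|_{S^*}\lesssim\|\nabla^mUh\|_{L^p(S^*)}+\|Uh\|_{Q_0}.$$
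So Lemma 6(a) gives $\|T(f,P)\|_{S^*}\lesssim|\Xi(f,P)|_p$.

Conversely, let $\|F\|_{S^{**}}\le1$ and take $P=J_yF$. Extend $h=\chi\cdot(F-P)$ by zero. Then
$$\|P\|_S\lesssim1,\qquad\|\nabla^mh\|_p\lesssim1,\qquad J_yh=0,\qquad\|J_xh\|_S\lesssim1\ \text{ for all }x\in\mathbb R^n.$$
Since $J_yh=0$, Lemma 6(c) gives $\|R_{Q_0}h\|_{Q_0}\lesssim1$. Moreover
$$|\Gamma_Qh|_p\le|\Gamma_Q(h-J_{x_Q}h)|_p+C\|\Gamma_Q\|_S.$$
By Lemma 6(c) and (9), we conclude that $|\Xi(F,P)|_p\lesssim1$.

Lemma 1, with $z=\Xi(f,0)$ and $M=-\Xi(0,\cdot)$, gives a linear map $f\mapsto P_Sf\in\mathcal P$ that minimizes $|\Xi(f,P)|_p$ over $P$ up to a factor $2^D$. Therefore
$$T_Sf=T(f,P_Sf),\qquad\Xi_Sf=\Xi(f,P_Sf)$$
is a solver for $S$.

### 5.4. Proof of (ii)

Let $S$ be as in (ii), and put $B=9S$. Let $H\subset7S$ be dyadic, so that $\delta_H\le4\delta_S$. We show that $H$ is not heavy.

**Claim.** *If $Q$ is a neighbor of a cube $Q'\prec H$, then $70Q\subset8S$, and $R_Qv=v$ for all $v\in V$.*

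We have $\delta_Q\le8\kappa\delta_S$. This gives the inclusion, and also $\delta_Q<1$. For the second assertion we may assume $V\ne\{0\}$.

Put $Q_1=Q$. Given $Q_i$, choose a witness $B_i$ for it, and let $Q_{i+1}\in\mathcal Q$ contain $x_{B_i}$. Stop at the first $i$ with $\delta_{Q_{i+1}}\ge\delta_{Q_i}$. Until then the side at least halves at each step, so the process stops by (P1). Put $K=Q_{i+1}$. Since $\delta_{B_i}\le\delta_K/8$, we have $B_i\subset K^*$. Also
$$|x_{B_i}-x_Q|\le\tfrac72\delta_Q+4(\delta_{Q_2}+\dots+\delta_{Q_i})\le\tfrac{15}2\delta_Q.$$
By (P2), either $K\sim Q$ or $x_Q\notin2K$. In both cases $\delta_K\le15\delta_Q$. Hence $x_K\in31Q$, and $K^{**}\subset70Q\subset B$ by (6).

Now $\operatorname{rk}(K^*)\ge k\ge\operatorname{rk}(B)$. By Corollary 4, some $\pi$ recovers $V$ on $K^*$ with bound $CA$. In particular $K$ is occupied. For $v\in V$ we have $v=\pi T_Kv$, so
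$$\|v\|_K\lesssim\|T_Kv\|_{K^*}\lesssim|\Xi_Kv|_p,$$
with constants independent of the three thresholds. Lemma 1 gives $\Xi_K\pi_Kv=\Xi_Kv$ and $|\Xi_KL_Kz|_p\lesssim|z|_p$. It follows that $\pi_Kv=v$ and $\|L_Kz\|_K\lesssim|z|_p$. We choose $\Lambda_1$ so large that this makes $K$ an anchor.

Thus $K(Q)$ exists, although it may differ from $K$. Apply Lemma 3 to $K(Q)^{**}\subset70Q\subset B$. It shows that $\pi_{K(Q)}$ has norm at most $C(A+\Lambda_1)$ on $(\mathcal P,\|\cdot\|_{70Q})$. We choose $\Lambda_2$ so large that this forces $\delta_Q\in I_{K(Q)}$. Then $R_Q=\pi_{K(Q)}$, and the Claim follows.

Let $Q\prec H$. By the Claim, $\Gamma_Q$ vanishes on $V$, and $\Gamma_Qf$ depends only on $f|_{E\cap8S}$.

Apply Lemma 2(b) to each element $e_\alpha$ of the $(x_B,\delta_B)$-basis. Multiply the remainder by a cutoff equal to 1 on $8S$ and supported in the interior of $B$. We obtain functions $F_\alpha\in W^{m,p}(\mathbb R^n)$ supported in $B$, with $\|F_\alpha\|_B\le C\eta$ and $\Gamma_Qe_\alpha=\Gamma_QF_\alpha$ for all $Q\prec H$. By (2), $\|J_{x_Q}F_\alpha\|_B\le C\eta$. Hence
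$$\|\Gamma_Q\|_B\le C_0\max_\alpha|\Gamma_Q(F_\alpha-J_{x_Q}F_\alpha)|_p+C_0\,\eta\,\|\Gamma_Q\|_B.\tag{10}$$
Only §2.1 and the linearity of $\Gamma_Q$ enter the constant $C_0$, so it does not depend on $\eta$ or on the round.

Absorb the last term of (10), and sum over $Q$ using (1) and Lemma 6(c):
$$\mu(H)\lesssim\sum_{Q\prec H}\|\Gamma_Q\|_B^p\lesssim\sum_\alpha\|\nabla^mF_\alpha\|_p^p\lesssim1.$$
The bound is independent of $\Lambda_3$, and we choose $\Lambda_3$ to exceed it. Then $H$ is not heavy, which proves (ii).

## 6. One round: the computation

Each of the four steps below takes $O(N\log N)$ work and $O(N)$ storage. We keep the data of all earlier rounds.

**Step 1: anchors.** For each occupied $K$, form the matrix $\Xi_K|_V$ by (S) and compute $L_K$ by Lemma 1. Write out the coefficients of $\pi_K$ by (W) and add them to $\Omega_K$. Then perform the anchor test and compute the endpoints of $I_K$.

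Represent each anchor by the dyadic cube of side $\delta_0/4$ containing its center, weighted by the anchor's number. The cube $31Q$ is a union of $31^n$ dyadic cubes. So range queries find $K(Q)$, and hence $R_Q$, with $O(\log N)$ work for any $Q$.

**Step 2: the nonzero lists $\Gamma_Q$.** Say that two neighbors *disagree* if one uses an anchor that the other does not use. Call $Q$ *active* if it has a neighbor that is occupied or disagrees with it. If $Q$ is not active, then $\Gamma_Q=0$.

We can list the neighbors of occupied cubes by (P4). Suppose that $Q\sim Q'$ disagree. There are two cases.

- If $K(Q)=K(Q')=K$, then an endpoint of $I_K$ lies between $\delta_Q$ and $\delta_{Q'}$.
- Otherwise, after exchanging $Q$ and $Q'$ if necessary, some anchor has its center $x_K$ in $31Q\setminus31Q'$. Then either $\delta_{Q'}=1$, or by (P3) there is $y\in E\cap7Q'$. In the latter event $|x_K-y|\approx\delta_Q$.

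In every case $\delta_Q\approx t$ and $|x_Q-z|\lesssim t$ for a pair $(z,t)$ of one of these kinds:

- $(x_K,t)$, where $K$ is an anchor and $t$ is 1 or an endpoint of $I_K$ in $(0,\infty)$;
- $(a,|a-b|)$, where $(a,b)$ is a representative pair for the set consisting of $E$ and the anchor centers.

There are $O(N)$ such pairs. Each gives $O(1)$ candidate dyadic cubes, which we test by (P4) and Step 1. So there are $O(N)$ active cubes, and we can list them.

By (S), we obtain the entries of their lists $\Gamma_Q$ as short combinations of $\bigcup_K\Omega_K$. Each $\Xi_{Q'}$ occurs $O(1)$ times, so there are $O(N)$ entries in all.

**Step 3: heavy cubes.** Represent each active $Q$ by its dyadic ancestor of side $\delta_Q/\kappa$, with weights $|\Gamma_Q((x-x_Q)^\alpha)|_p^p$. Then $w_\alpha(H)$ is the total $\alpha$-weight of the items in $H$.

Call a cube a *node* if it is an item, or the smallest common ancestor of two consecutive items in the sorted order. For each node $G$ and each $\alpha$ with $w_\alpha(G)>0$, compute the smallest dyadic cube $G'\supset G$ such that
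$$\delta_{G'}^{(s-|\alpha|)p}\,w_\alpha(G)>\Lambda_3.$$
These $O(N)$ cubes $G'$ are heavy, and they form $\mathcal H_{j+1}$.

Let $H$ be any heavy cube, and let $G$ be the smallest common ancestor of the items in $H$. Either $G$ is an item, or two consecutive items lie in different children of $G$. So $G$ is a node. Since $w_\alpha(G)=w_\alpha(H)$ for all $\alpha$, one of the cubes $G'$ lies in $H$, as §5.2 requires. We now preprocess $\mathcal H_{j+1}$ for (P4).

**Step 4: storing the new solvers.** Assign each occupied or active $Q\in\mathcal Q$ to every occupied $S\in\mathcal Q_{j+1}$ that has a neighbor containing $Q$. Each $Q$ is assigned $O(1)$ times. The assignment is found by (P4) and sorting.

Fix an occupied $S$, with its cutoff $\chi$. Let $\Omega_S$ consist of the functionals $f\mapsto\omega(\chi f)$, where $\omega\in\Omega_Q$ and $Q$ is an occupied cube assigned to $S$. They involve only points of $S^{**}$, and their total size over all $S$ is $O(N)$. For the other occupied $Q$, the cubes $Q^{**}$ and $S^{**}$ are disjoint, so $\omega(\chi f)=0$ for $\omega\in\Omega_Q$.

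Consequently, if $\xi$ is a short combination of $\bigcup_Q\Omega_Q$, then $f\mapsto\xi(\chi f)$ is a short combination of $\Omega_S$. It is found by binary search with $O(\log N)$ work.

This gives the entries of $\Xi(f,P)$, omitting the zero lists of inactive cubes. Apply Lemma 1, write out the coefficients of $P_S$ by (W), and add them to $\Omega_S$. By (S), the entries of $\Xi_S$ are short combinations of $\Omega_S$. Their total number over all $S$ is $O(N)$.

Finally, let $x\in S^*$ be a query point. We have
$$T_Sf=P_Sf+\sum_Q\theta_Q\big(R_Qh+T_Q(h-R_Qh)\big),\qquad h=\chi\cdot(f-P_Sf).$$
Only the $O(1)$ cubes $Q$ with $x\in Q^*$ contribute near $x$. Find them by (P4), find $R_Q$ by Step 1, and query the solvers $T_Q$ of the previous round. The Leibniz rule, (S) and the conversion above express each $\partial^\alpha T_Sf(x)$, $|\alpha|<m$, as a short combination of $\Omega_S$. The work is $O(\log N)$.

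Thus $\mathcal Q_{j+1}$ is solved. This completes the proof of Proposition 5, and hence of the Theorem. ∎

## References

[AMNSW] S. Arya, D. Mount, N. Netanyahu, R. Silverman, A. Wu, *An optimal algorithm for approximate nearest neighbor searching in fixed dimensions*, J. ACM 45 (1998), 891–923.

[CFIK] J. Carruth, A. Frei-Pearson, A. Israel, B. Klartag, *A coordinate-free proof of the finiteness principle for the Whitney extension problem*, arXiv:1808.06658.

[CK] P. Callahan, S. R. Kosaraju, *A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields*, J. ACM 42 (1995), 67–90.

[D] M. Drake, *Approximate extension in Sobolev space*, arXiv:2011.10855.

[FIL1] C. Fefferman, A. Israel, G. K. Luli, *Sobolev extension by linear operators*, J. Amer. Math. Soc. 27 (2014), 69–145.

[FIL2] C. Fefferman, A. Israel, G. K. Luli, *Fitting a Sobolev function to data I, II, III*, Rev. Mat. Iberoam. 32 (2016), 275–376, 649–750, 1039–1126. First posted as a single arXiv preprint in November 2014.

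[FK] C. Fefferman, B. Klartag, *Fitting a $C^m$-smooth function to data I*, Ann. of Math. 169 (2009), 315–346; *II*, Rev. Mat. Iberoam. 25 (2009), 49–273.

[I] A. Israel, *A bounded linear extension operator for $L^{2,p}(\mathbb R^2)$*, Ann. of Math. 178 (2013), 183–230.

[MB] H. M. Möller, B. Buchberger, *The construction of multivariate polynomials with preassigned zeros*, EUROCAM 1982, Lecture Notes in Comput. Sci. 144, 24–31.

[PT] M. Prats, X. Tolsa, *A $T(P)$ theorem for Sobolev spaces on domains*, J. Funct. Anal. 268 (2015), 2946–2989.

[S1] P. Shvartsman, *Sobolev $W^1_p$-spaces on closed subsets of $\mathbb R^n$*, Adv. Math. 220 (2009), 1842–1922.

[S2] P. Shvartsman, *Sobolev $L^2_p$-functions on closed subsets of $\mathbb R^2$*, Adv. Math. 252 (2014), 22–113.

[S3] P. Shvartsman, *Whitney-type extension theorems for jets generated by Sobolev functions*, Adv. Math. 313 (2017), 379–469.
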